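# Low Mach number limit on the torus for large data in the full range of critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the barotropic compressible Navier–Stokes system on a torus, with large ill-prepared data in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$. S. Li recently justified the low Mach number limit for $p=2$. In dimensions two and three we justify it for every $p<2d$, with no additional assumption on the acoustic part of the data. The solutions exist as long as the incompressible flow does, and they converge strongly after filtering. The statement fails for $p>2d$, and in every dimension $d\ge4$ it fails for some $p<2d$.

## 1 Introduction

This paper concerns the system
$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)-\mathcal Au+\varepsilon^{-2}\nabla P(\varrho)=0\tag{1.1}$$
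on a periodic box $\mathbb T^d$ with arbitrary periods. Here $\mathcal A=\mu\Delta+(\nu-\mu)\nabla\operatorname{div}$ with $\mu,\nu>0$, and $P$ is smooth with $P'(1)=1$. Write $\varrho=1+\varepsilon a$ and $U=(a,u)$. Then
$$\partial_tU+\mathcal MU=\mathcal N:=-B(U,U)-\big(0,\nabla(\psi a)+\varepsilon\zeta\mathcal Au\big),\tag{1.2}$$
where $\mathcal MU=\varepsilon^{-1}LU-(0,\mathcal Au)$, $LU=(\operatorname{div}u,\nabla a)$, and $B$ is the symmetric bilinear form with
$$B(U,U)=(\operatorname{div}(au),\,u\cdot\nabla u+\kappa a\nabla a),\qquad \kappa=P''(1)-1 .$$
The remaining coefficients are $\zeta=a/(1+\varepsilon a)$ and $\psi=\varepsilon^{-1}\Psi(\varepsilon a)$, with $\Psi$ smooth and $\Psi(z)=O(z^2)$.

Let $\mathbb P$ be the Leray projector, $\mathbb Q=I-\mathbb P$ and $\mathcal L(s)=e^{-sL}$. The expected limits of $\mathbb Pu^\varepsilon$ and of the filtered acoustic part $V^\varepsilon=\mathcal L(-t/\varepsilon)(a^\varepsilon,\mathbb Qu^\varepsilon)$ solve
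$$\partial_tv+\mathbb P(v\cdot\nabla v)=\mu\Delta v,\qquad v(0)=\mathbb Pu_0,\tag{1.3}$$
$$\partial_tV+2\mathcal Q((0,v),V)+\mathcal Q(V,V)=\tfrac\nu2\Delta V,\qquad V(0)=(a_0,\mathbb Qu_0).\tag{1.4}$$
Here $\mathcal Q(V,V')$ is the mean over $s\in\mathbb R$ of $\mathcal L(-s)B(\mathcal L(s)V,\mathcal L(s)V')$; see [4, 18].

The limit was justified for smooth solutions by Klainerman and Majda [14] and for weak solutions by Lions and Masmoudi [17]. The filtering method is due to Schochet [20]. Danchin [4, 5] treated small critical data and large subcritical data. Large data in the critical $L^2$ spaces were handled by Fujii [8] on $\mathbb R^d$ and by Li [15] on the torus. The latter result answers a question from [4], and it was adapted to a two-fluid model in [16].

For fixed $\varepsilon$, however, (1.1) is locally well posed in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$ for all $1<p<2d$ [6], and it is ill posed for $p>2d$ [3]. Passing to the limit in these spaces is harder, because the acoustic group is unbounded on $L^p$. Danchin and He [7] treated small data on $\mathbb R^d$ with $p\le4$ ($p<4$ if $d=2$), keeping an $L^2$ assumption on the acoustic part below frequency $1/\varepsilon$.

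*We prove the low Mach number limit on the torus in the whole range $p<2d$ when $d=2,3$, and we show that this is impossible when $d\ge4$.*

Section 2 states the results and Section 3 explains the method. Section 4 reduces the main theorem to three estimates, which are proved in Sections 5 and 6. Section 7 contains the counterexamples, and Section 8 collects auxiliary results.

## 2 Notations and the main theorem

### 2.1 Notations

After a dilation we may assume that nonzero frequencies have length at least $2$. Let $\phi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_1=\phi(-i\nabla)$, which is the mean, and $P_N=\phi(-i\nabla/N)-\phi(-2i\nabla/N)$ for $N=2,4,\dots$. With $f_N=P_Nf$, set
$$\|f\|_{B^s_{p,1}}=\sum_NN^s\|f_N\|_p,\qquad \|f\|_{\widetilde L^q_TB^s_{p,1}}=\sum_NN^s\|f_N\|_{L^q(0,T;L^p)}.$$
In $\underline B^s_{p,1}$ the term $N=1$ is omitted, and $\widetilde C_T$ denotes the continuous elements of $\widetilde L^\infty_T$. We define
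$$\mathbb F_T^p=\widetilde C_TB^{d/p-1}_{p,1}\cap L^1_T\underline B^{d/p+1}_{p,1},\qquad \mathbb G_T^p=\widetilde C_TB^{d/p-1}_{2,1}\cap\widetilde L^2_TB^{d/p}_{2,1}.$$
Finally, $\langle x\rangle=\max(1,|x|)$ and $n_-=\min(1,n)$. Implicit constants never depend on $\varepsilon$.

### 2.2 The main theorem

**Theorem 2.1.** *Let $d\in\{2,3\}$, $5d/3\le p<2d$ and $0<T_0\le\infty$. Let $U_0^\varepsilon=(a_0^\varepsilon,u_0^\varepsilon)$, with $a_0^\varepsilon$ of mean zero, and $U_0=(a_0,u_0)\in B^{d/p-1}_{p,1}$ satisfy*
$$\|U_0^\varepsilon-U_0\|_{B^{d/p-1}_{p,1}}+\varepsilon\|a_0^\varepsilon\|_{B^{d/p}_{p,1}}\to0 .\tag{2.1}$$
*Assume that (1.3) has a solution $v\in\mathbb F^p_{T_0}$. Then the following hold.*

1. **Existence.** *System (1.4) has a unique solution $V\in\mathbb G^p_{T_0}$.*
2. **Uniform existence.** *For small $\varepsilon$, system (1.2) has a unique solution $U^\varepsilon\in\widetilde C_{T_0}B^{d/p}_{p,1}\times\mathbb F^p_{T_0}$ with density bounded away from zero.*
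3. **Vanishing limits.** *As $\varepsilon\to0$,*
$$\varepsilon\|a^\varepsilon\|_{\widetilde L^\infty_{T_0}B^{d/p}_{p,1}}+\|\mathbb Pu^\varepsilon-v\|_{\mathbb F^p_{T_0}}+\|V^\varepsilon-V\|_{\mathbb G^p_{T_0}}\to0 .\tag{2.2}$$

**Theorem 2.2.** *Suppose that either $d\ge2$ and $2d<p<\infty$, or $d\ge4$ and $\frac{2(d-1)}{d-3}<p<\infty$. Then, along a sequence $\varepsilon\to0$, there are smooth data satisfying (2.1) with $U_0=0$ for which assertions 2 and 3 cannot both hold, for any $T_0>0$.*

**Remark 2.1.** The critical spaces increase with $p$, so the lower bound on $p$ does not restrict the data. Every fixed $(a_0,u_0)\in B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$ with $1\le p<2d$ and $a_0$ of mean zero is covered. This includes the data of [15] for $d=2,3$, and all velocities in $B^{-s}_{\infty,\infty}$ with $s<1/2$. For $d=2$ one may always take $T_0=\infty$.

**Remark 2.2.** Since $\frac{2(d-1)}{d-3}<2d$ for $d\ge4$, the full range is attained exactly when $d\le3$. We do not decide the endpoint $p=2d$ or the exact threshold for $d\ge4$. Unlike [15], we include neither an external force nor convergence rates.

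**Remark 2.3.** The proof uses sharp local smoothing for the wave equation (Lemma 8.1). For $d=3$ this is the recent theorem of the preprint [19]; see also the exposition [22].

## 3 Proof strategy and difficulties

At time $\tau$ the relevant frequency is $\tau^{-1/2}$, and such a wave has travelled $\lambda=\sqrt\tau/\varepsilon$ wavelengths. For $d=3$ and $p$ near $6$, focusing can amplify it by almost $\lambda^{2/3}$, and by almost $\lambda^{1/2}$ on average in time. Even the linear flow therefore has no uniform bound on $\int\|\nabla u\|_\infty dt$, and the energy method of [4, 15] does not apply. We use three other ingredients.

First, we subtract the linear flow and measure the acoustic remainder in $L^2$ on boxes whose side is the distance travelled by sound. Three acoustic waves can interact at time frequency $m$ only if they lie in sectors of angle about $(m/\lambda)^{1/2}$. Oscillation in time gains $m^{-1/2}$. For $d\le3$ and $p<2d$, local smoothing shows that this gain beats the focusing inside a sector. Two acoustic waves produce no vorticity through $B$.

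Second, those estimates lose derivatives, because a focused wave transports much shorter waves over many of their wavelengths. We recover the derivatives by a local energy estimate, carried out on time intervals adapted to the focusing.

Third, the resulting existence time depends only on the frequency profile of the data. We can therefore restart repeatedly along the solution of (1.3)–(1.4).

The decomposition in time frequency comes from Bourgain's method [2], in the $2$-variation form of [10]. Combining energy estimates with short time intervals follows Ionescu, Kenig and Tataru [12]. We also use Kato's time weights, Tao's frequency envelopes and, at high frequency, Haspot's effective velocity [11].

## 4 Full demonstration of Theorem 2.1

In Sections 4–6, $d\in\{2,3\}$ and $\sigma=d/p-1/2\in(0,1/10]$. We fix a small $\eta=\eta(\sigma)>0$ and put $k=12+3/\eta$.

**First step. Profiles and units.** Let $N_\varepsilon$ be the largest dyadic number with $4\max(\nu,1)\varepsilon N_\varepsilon\le1$. Blocks with $N\le N_\varepsilon$ are called *medium*, and the others *high*. On medium blocks the eigenvalues of $\mathcal M$ are
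$$\mu|\xi|^2,\qquad \tfrac\nu2|\xi|^2\pm i\varepsilon^{-1}|\xi|\sqrt{1-\nu^2\varepsilon^2|\xi|^2/4}.$$
Write them as $i\iota|\xi|/\varepsilon+\Gamma_\iota(\xi)$, $\iota\in\{0,+,-\}$, with spectral projections $\Pi_\iota$. Then $\Pi_0U=(0,\mathbb Pu)$, and the velocity of $\Pi_\pm U$ is a gradient. On the block $N$, the kernels of $\Pi_\iota$, $N^{-2}\Gamma_\iota$ and $e^{cN^2t}e^{-t\Gamma_\iota}$, for $0\le t\le1$, are bounded in $L^1$.

With $\mathcal S_\iota(t)=e^{-i\iota t|\nabla|/\varepsilon}$ we have $\Pi_\iota U_N=\mathcal S_\iota(t)(F_N^\iota+W_N^\iota)$, where
$$F^\iota_N=e^{-t\Gamma_\iota}\Pi_\iota U_N(0),\qquad W_N^\iota=\int_0^te^{-(t-s)\Gamma_\iota}\mathcal S_\iota(-s)\Pi_\iota P_N\mathcal N\,ds .\tag{4.1}$$
We measure the data by $c_N=N^{d/p-1}\|U_N(0)\|_p$ for $N\le N_\varepsilon$, and by
$$c_{2N_\varepsilon}=\sum_{N>N_\varepsilon}\big(\varepsilon N^{d/p}\|a_N(0)\|_p+N^{d/p-1}\|u_N(0)\|_p\big).$$
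All other $c_N$ are zero. Set
$$\delta(t)=\sum_Nc_N\min\big(N\sqrt t,(N\sqrt t)^{-1}\big)^{\sigma/2}.$$
Then $\delta(t)\le\max(t/t',t'/t)^{\sigma/4}\delta(t')$.

For $\varepsilon^2\le\tau\le1$, working *in $\tau$-units* means replacing $U$ by $M^{-1}U(\tau t,x/M)$, where $M=\tau^{-1/2}$. The torus is dilated by $M$. The Mach number becomes $1/\lambda$, with $\lambda=\sqrt\tau/\varepsilon$. The block $N$ gets the index $n=N/M$, and $n_\varepsilon=N_\varepsilon/M\approx\lambda$. We put
$$R=\min(\lambda,M),\qquad\Lambda=\min(\lambda,M^2),\qquad S=\Lambda^{\frac{d-1}4-\frac\sigma2}.$$
Let $r=2$ if $d=2$, and $r=3/(1+\sigma)$ if $d=3$. Then $\max(2,p/2)\le r\le p$ and
$$R\le\Lambda\le R^2,\qquad R^{d/2-d/r}\le S\le R^{d/2-d/p}.\tag{4.2}$$
The last inequality is an equality when $\lambda\ge M^2$. Since $\sigma\le1/10$, we have in these units
$$\|F_n^\iota(t)\|_p+\|\partial_tF_n^\iota(t)\|_p\lesssim\delta(\tau)\,n_-^{1/4+\sigma}e^{-cn^2},\qquad1\le t\le2 .\tag{4.3}$$

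**Second step. The functionals.** For a Banach-valued function on an interval, let
$$\|f\|_{\mathsf V^2}=\sup_t\|f(t)\|+\sup_{t_0<t_1<\cdots}\Big(\sum_j\|f(t_{j+1})-f(t_j)\|^2\Big)^{1/2}.$$
Given a norm $E$ and a scale $\mathsf R$, tile the torus by boxes $Q$ of side comparable to $\min(\mathsf R,M)$. Let $\|f\|_{\ell^sE}$ be the $\ell^s$ norm of $\|1_Qf\|_E$. Integrating over balls instead of summing over boxes gives an equivalent norm, which is translation invariant and continuous in $\mathsf R$. We use that version in the functionals below. The scale is $\mathsf R=\lambda$ unless stated otherwise.

Young's and Hölder's inequalities give
$$\|P_nf\|_p\lesssim n^{d/p}\|f\|_{p/2},\qquad\|P_nf\|_{\ell^rL^2}\lesssim(n^\sigma+n^{2\sigma})R^{d/2-d/r}\|f\|_{p/2}.\tag{4.4}$$
Such convolution inequalities can be applied box by box at fixed time. They therefore remain true with a time norm inside the sum over boxes.

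Let $\mathcal X^0=\ell^p\mathsf V^2L^p$ and $\mathcal X^\pm=\ell^r\mathsf V^2L^2$, with the weights
$$w_n^0=\min(n^{d/p},n^{-6}),\qquad w_n^\pm=\big(n_-^\sigma R^{d/2-d/r}+n_-^{1/2}S\big)\langle n\rangle^{-5}.$$

**Lemma 4.1.** *Let $\tau'\le\tau$. Suppose that a time-independent block has $\mathcal X^\iota$ norm at most $w^\iota_n$ in $\tau'$-units. Then in $\tau$-units its norm is $\lesssim(\tau'/\tau)^{\sigma/2}\langle n\rangle^7w_n^\iota$.*

**Proof.** Extending the formulas for $n\le1$ to all $n$ increases the weights by a factor at most $\langle n\rangle^7$. In the original units the extended bounds read $\|f\|_p\lesssim N^{d/p}\tau^\sigma$ and
$$b^{d/r-d/2}\|f\|_{\ell^rL^2}\lesssim N^\sigma M^{1-d/r-\sigma}+N^{1/2}M^{(1-d)/2}b^{d/r-d/2}S,$$
where the boxes have side $b=\min(\tau/\varepsilon,1)$. By Hölder's inequality the left side is essentially nonincreasing in $b$. In each of the ranges $\lambda\le M$, $M\le\lambda\le M^2$ and $\lambda\ge M^2$, each term on the right is a multiple of $M^{-\gamma}$ for some $\gamma\ge\sigma$. ∎

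Choose $\chi\approx\langle x\rangle^{-d-1}$ on $\mathbb R^d$ with $|\nabla\chi|\lesssim\chi$ and with spectrum in the unit ball. Let $R_n=K\lambda/n^2$, where $K$ is a large constant fixed in Section 6. Let $\chi_n$ be the periodization of $R_n^{-d}\chi(x/R_n)$, and put
$$|f|_n=\big\|(\chi_n*|f|^2)^{1/2}\big\|_p .$$
This is equivalent to $|Q|^{1/p-1/2}\|f\|_{\ell^pL^2}$ at scale $R_n$. Since $d/2-d/p\le1$, we have for $n\le n'\lesssim\lambda$
$$|f|_n\lesssim|f|_{n'}\lesssim\min\big(\|f\|_p,(n'/n)^2|f|_n\big),\qquad\|f_n\|_p\lesssim\min(\lambda/n,Mn)\,|f_n|_n .\tag{4.5}$$
We also use the scale-invariant quantity $E_N=\varepsilon N^{d/p}\|a_N\|_p+\varepsilon^2N^{d/p+1}\|u_N\|_p$.

Fix $\bar T\in[2\varepsilon^2,1]$ and put $\delta_*=\sup_{0<t\le\bar T}\delta(t)$. A time $t_*\in[\varepsilon^2,2\varepsilon^2]$ is chosen below. For $t_*\le T\le\bar T$ define
$$X=\sup_{\tau,n,\iota}\frac{\|W_n^\iota\|_{\mathcal X^\iota(J)}}{\delta(\tau)w_n^\iota},\qquad Y=\sup_{\tau,n}\frac{\langle n\rangle^k|U_n(1)|_n}{\delta(\tau)},\qquad H=\sum_{N>N_\varepsilon}\sup_\tau\frac{\lambda^{k+1-d/p}E_N(\tau)}{\delta(\tau)} .$$
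Here $\tau\in[t_*,T]$. The norms in $X$ and $Y$ are taken in $\tau$-units, over medium blocks, with $J=[1,\min(2,T/\tau)]$. Let $Z=1+X+Y+H$.

By (4.2), (4.3) and the propagation estimate (5.1) below,
$$|U_n|_n\lesssim(1+X)\delta(\tau)\qquad\text{for }n\le1.\tag{4.6}$$

**Third step. Three a priori estimates.**

**Proposition 4.1.** *If $\delta_*$ is small, the solution exists on $[0,2\varepsilon^2]$. On this interval $\|W^\iota_n\|_{p/2}\lesssim\delta(\varepsilon^2)^2$ in $\varepsilon^2$-units, and*
$$\sum_{N>N_\varepsilon}\Big(\sup_t\big(\varepsilon N^{d/p}\|a_N\|_p+N^{d/p-1}\|u_N\|_p\big)+\varepsilon^{-2}\!\int E_N\,dt\Big)\lesssim\delta(\varepsilon^2).\tag{4.7}$$

Using (4.7), we choose $t_*$ such that $\sum_{N>N_\varepsilon}E_N(t_*)\lesssim\delta(\varepsilon^2)$.

**Proposition 4.2.** *If $\delta_*Z$ is small, then $X\lesssim\delta_*Z^2$.*

**Proposition 4.3.** *If $\delta_*Z$ is small, then $Y\lesssim1+X+(\delta_*Z^3)^{1/2}$ and $H\lesssim1+\delta_*Z^2$.*

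Proposition 4.2 is proved in Section 5, and the other two in Section 6.

**Fourth step. Uniform local existence.** Take the maximal solution given by Lemma 8.2. While $\varepsilon a$ is small in $B^{d/p}_{p,1}$, linear parabolic regularity propagates $u(t_*)\in B^{d/p+1}_{p,1}$ to $u\in\widetilde C([t_*,T];B^{d/p+1}_{p,1})$. The medium blocks contain finitely many Fourier modes. Hence $Z$ is finite and continuous in $T$.

By (4.4) and (4.6), $Z\lesssim1$ at $T=t_*$. If $\delta_*\le\delta_0$ for a small constant $\delta_0$, a continuity argument gives $Z\lesssim1$ and $X\lesssim\delta_*$. These bounds make $U(t)$ converge in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$ at any endpoint $T\le\bar T$. So the solution exists on $[0,\bar T]$.

For medium $N$, $0\le t\le\bar T$ and $\bar n=N\sqrt{t+\varepsilon^2}$, we obtain in the original units
$$N^{d/p-1}\big(\|U_N\|_2+\|\mathbb Pu_N\|_p+\varepsilon N\|a_N\|_p\big)\lesssim\delta(N^{-2})\langle N\sqrt t\rangle^{-5},\tag{4.8}$$
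$$N^{d/p-1}\|U_N(t)-e^{-t\mathcal M}U_N(0)\|_2\lesssim\delta_*^2\min(\bar n^\sigma,\bar n^{-5}).\tag{4.9}$$
For $t\ge N^{-2}$ these follow from the bounds on $X$ and $Y$, with (4.2) and (4.5). For earlier times, first use Lemma 4.1 to transfer the bound on $W_N^\iota(t)$ to $N^{-2}$-units. The bound on $H$ extends (4.7) to $[0,\bar T]$ and gives
$$\sum_{N>N_\varepsilon}E_N(t)\lesssim\delta_*(\varepsilon^2/t)^2,\qquad t\ge2\varepsilon^2 .\tag{4.10}$$

**Fifth step. Passage to the limit.** Put $\mathcal U^\varepsilon=\mathcal L(-t/\varepsilon)U^\varepsilon=(0,\mathbb Pu^\varepsilon)+V^\varepsilon$. Suppose that, at a time $t_0$, the following two conditions hold:

- every Fourier coefficient of $\mathcal U^\varepsilon(t_0)$ converges;
- the sequences $(c_N)$ of $U^\varepsilon(t_0)$ are bounded by a fixed summable sequence $\bar c$, up to an error tending to zero in $\ell^1$.

Then, for small $\varepsilon$, the fourth step applies on $[t_0,t_0+\bar T]$, with $\bar T$ depending only on $\bar c$.

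By (4.7) and (4.8), the blocks $N\ge N'$ of the solution contribute
$$\lesssim\sum_Nc_N\min(1,N/N')^{\sigma/2}$$
to the three norms in (2.2). This is uniformly small when $N'$ is large and $\varepsilon$ is small.

By (4.8) and (4.10), away from $t_0$ the medium part is bounded in $H^4$, and $U^\varepsilon$ is bounded in $B^{d/p}_{p,1}\times B^{d/p+1}_{p,1}$. Hence each Fourier coefficient of $\mathcal U^\varepsilon$ is uniformly Lipschitz there. Near $t_0$ it is controlled by (4.9). The Arzelà–Ascoli theorem now gives, along a subsequence, a limit $\mathcal U=(0,v)+V$ with the correct initial value, and convergence in the sense of (2.2).

Away from $t_0$ we have $\mathcal N+B(U^\varepsilon,U^\varepsilon)=O(\varepsilon)$ in $B^{d/p-1}_{p,1}$. The series defining each Fourier coefficient of $B(U^\varepsilon,U^\varepsilon)$ converges uniformly, since $d/p>1/2$. The Riemann–Lebesgue lemma removes the nonresonant terms, so $(v,V)$ solves the equations in (1.3)–(1.4). By Lemma 8.4 the whole family converges. At $t=t_0+\bar T$ we also have $\mathcal U(t)\in H^4$ and
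$$\sum_{N\le N_\varepsilon}N^{d/2-1}\|\mathcal U^\varepsilon_N(t)-\mathcal U_N(t)\|_2+c_{2N_\varepsilon}(U^\varepsilon(t))\to0 .\tag{4.11}$$

**Sixth step. End of the proof.** By (2.1), the fifth step applies at $t_0=0$ and proves the theorem on some interval $[0,t_1]$.

The flow $v$ is smooth for positive times. If $T_0=\infty$, its mean-free part is small at some time, and then decays exponentially in every Sobolev norm. Thus $v$ belongs to the class $\mathbb F^2$ after time $t_1$. Lemma 8.2 then extends $V$ up to $T_0$, and
$$\bar c_N=CN^{d/2-1}\sup_{t\ge t_1}\|\mathcal U_N(t)\|_2$$
is summable. By Bernstein's inequality, the fifth step applies with this $\bar c$ at any time $t\ge t_1$ where (4.11) holds. Finitely many repetitions prove the theorem on every bounded interval.

Let $T_0=\infty$, and let $\alpha>0$ be small. Choose $T_1$ such that the mean-free part of $\mathcal U(T_1)$ has $B^{d/2-1}_{2,1}$ norm at most $\alpha$. Let $z_j$ be the value at time $T_1+j$ of
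$$\sum_{2\le N\le N_\varepsilon}\sum_\iota N^{d/2-1}\|\Pi_\iota U_N\|_2+c_{2N_\varepsilon}(U).$$
By (4.11), $z_0\lesssim\alpha$ for small $\varepsilon$. At time $T_1+j$, remove the mean velocity by a Galilean transformation and apply the fourth step with $\bar T=1$ and $\delta_*\lesssim z_j$. Then (4.9) and (4.10) give
$$z_{j+1}\le(e^{-c}+Cz_j+C\varepsilon^4)z_j,$$
and the mean velocity changes by $O(z_j^2)$ during this step. So the solution is global and $\sum_jz_j\lesssim\alpha$.

By (4.7) and (4.8), the mean-free part of the solution contributes $O(\alpha)$ to the norms in (2.2) on $[T_1,\infty)$. The same is true of its limit. Letting $\alpha\to0$ completes the proof. ∎

## 5 The estimate of the nonlinear profiles

In this section and in Subsection 6.1 we work in $\tau$-units for a fixed $\tau$. We put
$$D=Z\delta(\tau),\qquad n_*=\min(\Lambda^\eta,n_\varepsilon)\approx\Lambda^\eta .$$
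The symbol $\lessapprox$ allows an extra factor $\Lambda^{C\eta}$, with $C$ independent of $\eta$ and $k$. A gain of $\Lambda^{-\sigma/2}$ absorbs every such factor, and this determines $\eta$.

### 5.1 Linear and trilinear estimates

For dyadic $\theta\le1$, let $(P_\omega)$ be a smooth partition of unity into frequency sectors of angle $\theta$. For $\theta=1$ it consists of the identity. Put
$$\|f\|_{s,\theta,Q}=\Big(\sum_\omega\|P_\omega f\|^s_{L^s(Q)}\Big)^{1/s}.$$
A star on a sequence indexed by boxes denotes its convolution with a nonnegative sequence of bounded sum.

**Lemma 5.1.** *Let $f$ have frequency $n$, and assume $\theta=1$ or $n\theta^2\mathsf R\ge1$. Then*
$$\|\mathcal S_\pm(t)f\|_{2,\theta,Q}\lesssim\langle\lambda t/\mathsf R\rangle^C\|f\|^*_{L^2(Q)} .\tag{5.1}$$
*If $\mathsf R=\lambda$, $y=1+\lambda n\theta^2$ and $2\le s<\infty$, then*
$$\big\|\langle t\rangle^{-C}\|\mathcal S_\pm(t)f\|_{s,\theta,Q}\big\|_{L^s_t}\lesssim(1+\lambda n)^\eta\,y^{\max(0,\frac{d-1}2-\frac ds)}\|f\|^*_{L^s(Q)} .\tag{5.2}$$
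*Also, $\|\mathcal S_\pm(t)f\|_p\lesssim(1+\lambda n)^{2/3}\|f\|_p$ for $|t|\le2$.*

**Proof.** We first prove the estimates on the whole torus. Orthogonality gives the case $s=2$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_\omega\|P_\omega g\|_s^s\lesssim\|g\|_s^s$. Hence Lemma 8.1 gives the case $s=2d/(d-1)$.

On a sector of angle $(1+\lambda n|t|)^{-1/2}$, the kernel of $\mathcal S_\pm(t)$ is bounded in $L^1$ [21]. Counting such sectors gives the case $s=\infty$, with constant $(\langle t\rangle y)^{(d-1)/2}$. Interpolation yields the other exponents and the fixed-time bound.

It remains to localize. If $n\mathsf R\ge1$, the kernels are $O(n^d(n\theta|x|)^{-j})$ for every $j$ when $|x|\gg\mathsf R+\lambda|t|$. Moreover $n\theta\mathsf R\ge(n\mathsf R)^{1/2}$, and there are $O(n\mathsf R)$ sectors. Apply the global bounds to nearby boxes and this decay to the others. If $n\mathsf R<1$, then $\theta=1$ and the kernel is $O(\langle\lambda t/\mathsf R\rangle^Cn^d\langle nx\rangle^{-d-1})$, which suffices. ∎

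Let $I\subset[1,2]$ be an interval with $\lambda|I|\le\mathsf R$. A *wave* of type $\iota$ and frequency $n$ is a function $u=\mathcal S_\iota(t-t_0)f(t)$, where $\lambda\operatorname{dist}(t_0,I)\lesssim\mathsf R$ and the *profile* $f$ has frequency $n$. It is *acoustic* if $\iota\ne0$. We extend $f$ by zero outside $I$ and put $u[Q]=\|f\|_{\mathsf V^2(I;L^2(Q))}$.

For $m=2^j/|I|$, $j\ge0$, let $u^{\le m}$ be the wave with profile $\phi(-i\partial_t/m)f$. Let $u^m=u^{\le m}-u^{\le m/2}$, omitting the second term when $j=0$. Put $\rho_I(t)=(1+\operatorname{dist}(t,I)/|I|)^{-1}$. We call $A(t,Q)$ an *$(s,\theta)$-majorant* of $u$ if, for all $m$,
$$\|u^{\le m}(t)\|_{s,\theta,Q}\lesssim\rho_I(t)A(t,Q),\qquad\|u^m(t)\|_{s,\theta,Q}\lesssim\varphi_{m,Q}(t)A(t,Q),\qquad\|\varphi_{m,Q}\|_{L^2_t}\le m^{-1/2}.$$

We have $\|f(\cdot+t')-f\|_{L^2_t}\lesssim|t'|^{1/2}\|f\|_{\mathsf V^2}$, and the time kernels decay rapidly. This gives the following majorants.

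- If $f=1_{I'}(t)G$ for an interval $I'\subset I$, then $\langle t\rangle^{-C}\|\mathcal S_\iota(t-t_0)G\|_{s,\theta,Q}$ is an $(s,\theta)$-majorant. We call such a wave an *atom*.
- By (5.1), $u[Q]^*$ is a $(2,\theta)$-majorant. Multiplying it by a Bernstein constant gives majorants for $s>2$.
- If $\iota=0$, then $\|f\|_{\mathsf V^2L^s(Q)}$ is an $(s,1)$-majorant.

**Lemma 5.2.** *Let $u_1,u_2,u_3$ be scalar waves, and let $g(x)$ have spectrum in $|\xi|\le1/\mathsf R$. Put $\mathcal T=\int_I\int g\,u_1u_2u_3$. If $\sum1/s_j=1$, then*
$$|\mathcal T|\lesssim\sum_mm^{-1/2}\sum_Q\sup_Q|g|\;\|\rho_IA_1A_2A_3\|_{L^2_t},\tag{5.3}$$
*where the $A_j$ are $(s_j,\theta)$-majorants, in each of the following cases.*

(a) *All three waves are acoustic, and $\theta$ is the smallest dyadic number with $\theta^2\ge\min(1,m/(\lambda n_{\min}))$, where $n_{\min}=\min_jn_j$.*

(b) *One has $\big|\sum\iota_j|\xi_j|\big|\gtrsim n_1$ on the spectra. In this case $\theta=1$, and only the terms $m\gtrsim\lambda n_1$ occur.*

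**Proof.** Write $\mathcal T$ as the telescoping sum formed from $\iint g\,u_1^{\le m}u_2^{\le m}u_3^{\le m}$. Each difference consists of three integrals, each containing one factor $u_j^m$. Only frequencies with
$$\Big|\sum\iota_j|\xi_j|\Big|+\Big|\sum\xi_j\Big|\lesssim m/\lambda$$
contribute. Hölder's inequality on each box proves (b).

For (a) we may assume $m\ll\lambda n_{\min}$. Move one frequency by $O(m/\lambda)$ so that the three form a triangle, with sides $l_1\le l_2\le l_3$. Every signed sum of the sides has modulus at least
$$l_1+l_2-l_3\gtrsim l_1\vartheta^2,$$
where $\vartheta$ is the exterior angle between the two shorter sides. So the three frequencies make angles $O(\theta)$ with a common line. Each sector of one factor therefore interacts with $O(1)$ sectors of the others. Apply Hölder's inequality in $x$, $\omega$ and $t$. ∎

### 5.2 Bounds on the blocks

By (4.3) and the definition of $X$, the solenoidal blocks satisfy
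$$\|\Pi_0U_n\|_{\mathcal X^0}\lesssim Dn_-^\sigma\langle n\rangle^{-6}.\tag{5.4}$$
If $\lambda\ge M^2$, then $\|F_n^\pm\|_2\lesssim S\|F_n^\pm\|_p$, and from now on we count $F_n^\pm$ as part of $W_n^\pm$. Thus *a separate term $F_n^\pm$ occurs only when $\Lambda=\lambda$*. In all cases
$$\|W_n^\pm\|_{\ell^p\mathsf V^2L^2}\lesssim DSn_-^\sigma\langle n\rangle^{-5}.\tag{5.5}$$

**Lemma 5.3.** *Let $n\le n_*$, $\mathsf R=\lambda$ and $\tilde n=n+1/\lambda$. On $J$, the block $\Pi_\pm U_n$ is an average of waves with the following property. For $\theta$ and $y$ as in Lemma 5.1, they have majorants $A$ satisfying*
$$\|A\|_{\ell^pL^4_t}\lessapprox Dn_-^\sigma\Lambda^{\frac{d-1}8-\frac\sigma2}\tilde n^{1/4}y^{1/4-\eta}\qquad(s=4),\tag{5.6}$$
$$\|A\|_{\ell^pL^p_t}\lessapprox Dn_-^\sigma y^{1/2-\sigma/2}\qquad(s=p,\ \theta=1),\tag{5.7}$$
$$\|\sup_QA\|_{L^4_t}\lessapprox Dn_-^\sigma\Lambda^{-\sigma/2}y^{1/2-\eta}\qquad(s=\infty).\tag{5.8}$$
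*These majorants remain valid on subintervals of $J$ and on smaller boxes. Moreover, with $s=2d/(d-1)$,*
$$\|\mathcal S_\pm F_n^\pm\|_{\ell^pL^s(J\times Q)}\lessapprox Dn_-^\sigma S\Lambda^{-\sigma/2}.\tag{5.9}$$

**Proof.** Each sector lies in a rectangular box with one side $O(\tilde n)$ and $d-1$ sides $O(\langle n\rangle\min(1,y/\Lambda)^{1/2})$. All these sides are $\gtrsim1/R$. Bernstein's inequality therefore holds locally on the boxes $Q$, with volume
$$\mathsf v\lessapprox\tilde n\min(1,y/\Lambda)^{(d-1)/2}.$$

For $W_n^\pm$, multiply (5.5) by $\mathsf v^{1/4}$ to get (5.6), and by $\mathsf v^{1/2}$ to get (5.8). For (5.7), use instead the ball of radius $O(\tilde n)$, with $\tilde n=y/\lambda\le y/\Lambda$. The majorants may carry a factor $\langle t\rangle^{-1}$, which makes them integrable in time.

The identity $F(t)=F(1)+\int1_{t\ge t'}\partial_tF(t')\,dt'$ writes $\mathcal S_\pm F_n^\pm$ as an average of atoms. By (4.3), these have $\|G\|_p\lesssim Dn_-^{1/4+\sigma}$. Here $\Lambda=\lambda$, so $y\lessapprox\Lambda$. Apply (5.2) with $s=4$, $s=p$ and $s=2d/(d-1)$.

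- If $d=3$, use $\|G\|_{\ell^pL^s}\lesssim R^{3/s-3/p}\|G\|_p$. The constants are $R^{1/4-\sigma}y^{1/4}$, $y^{1/2-\sigma}$ and $R^{1/2-\sigma}$, respectively.
- If $d=2$, use $\|G\|_{\ell^pL^4}\lessapprox\|G\|_p$. All three constants are $\lessapprox1$.

This proves (5.6), (5.7) and (5.9). For (5.8), use (5.2) on the whole torus with $s=\max(p,4)$, followed by Bernstein's inequality. The resulting constant is
$$\lessapprox y^{1/2-\sigma}\mathsf v^{1/s}\lessapprox y^{1/2-\sigma}(y/\Lambda)^{\sigma/2}.\qquad∎$$

We also need some rough bounds at fixed time. From (5.4), (5.5), Lemma 5.1, (4.5) and the definitions of $Y$ and $H$,
$$\begin{aligned}\|U_n\|_p&\lesssim D\Lambda^{2/3}n_-^\sigma\langle n\rangle^{-4}&&(n\le n_\varepsilon),\\ \|U_n\|_p&\lesssim D\min(\lambda/n,\Lambda n)\,n^{-k}&&(1\le n\le n_\varepsilon),\\ \|a_n\|_p+(n/\lambda)\|u_n\|_p&\lesssim D\lambda^{-k}(\lambda/n)^{d/p}&&(n>n_\varepsilon).\end{aligned}\tag{5.10}$$
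Put $\beta(t)=D+\sum_n\|U_n(t)\|_\infty$. The blocks above $n_*$ and the solenoidal blocks contribute $O(D)$ to this sum. By (5.10) and (5.8),
$$\beta\lesssim D\Lambda^{2/3}\le D\lambda,\qquad\|\beta\|_{L^4(J)}\lesssim D\lambda^{1/2}.\tag{5.11}$$
In particular the density is close to $1$. By Lemma 8.3, $\zeta$ and $\psi$ satisfy the same bounds as $a$ in the last two lines of (5.10).

Decompose the products in $P_n\mathcal N$ dyadically, for medium $n$, and use $L^p\cdot L^p\subset L^{p/2}$. This gives two facts.

**(R1)** The terms in which both frequencies are $\gg\lambda$ have total $L^{p/2}$ norm $\lesssim D^2\lambda^{1-2k}$. The sum converges because $2d/p>1$.

**(R2)** For $1\lesssim n'\lesssim\lambda$, the terms with a frequency $\gtrsim n'$ have total $L^{p/2}$ norm $\lesssim D^2\Lambda^2n'^{\,3-k}$. For $n'\ge n_*$ this is $\lesssim D^2n'^{-9}$.

### 5.3 The proof of Proposition 4.2

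Let $\mathcal I$ be the part of $W_n^\iota$ in (4.1) produced during $J$. We claim that
$$\|\mathcal I\|_{\mathcal X^\iota(J)}\lesssim D^2w_n^\iota .\tag{5.12}$$

We have two ways to estimate the contribution of a source $f$, where $f$ is part of $\mathcal S_\iota(-t)\Pi_\iota P_n\mathcal N$.

First, let $G=\int_1^tf$. Since $\mathcal I=G-\int_0^{t-1}\Gamma_\iota e^{-t'\Gamma_\iota}G(t-t')\,dt'$, it suffices to bound $G$ in $\mathcal X^\iota$. This norm is controlled by the $L^1_t$ norm of $f$. By duality, it is also controlled by testing $f$ against step functions of size $O(1)$ in $\ell^{p'}\mathsf V^2L^{p'}$ if $\iota=0$, and in $\ell^{r'}\mathsf V^2L^2$ if $\iota=\pm$.

Second, if $f$ is bounded in time on each box, then $\mathcal I$ gains a factor $\langle n\rangle^{-1}$. This follows from the damping and the inequality $\|\mathcal I\|^2_{\mathsf V^2}\lesssim\|\mathcal I\|_{L^\infty_t}\|\partial_t\mathcal I\|_{L^1_t}$.

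By (R2), (4.4) and (5.1), the claim holds for $n>n_*$. Let $n\le n_*$, and put $U^*=(a^*,u^*)=\sum_{n'\le n_*}U_{n'}$. For the same reason, we may replace $U$ by $U^*$ in $B$, and $\mathcal Au$ by $\mathcal Au^*$. Six kinds of terms remain. The factors $n_-^\sigma$ make all sums over low frequencies converge.

*(i) Two solenoidal factors.* Use (5.4). For $n\le1$, estimate the product in $L^{p/2}$ and apply (4.4). For $n\ge1$ do the same if $\iota=\pm$, and use $L^\infty\cdot L^p$ if $\iota=0$. The source is $\lesssim D^2\langle n\rangle w_n^\iota$ in $L^\infty_t$ on boxes, which is enough.

*(ii) Two acoustic factors,* of frequencies $n_1,n_2$. Their velocities are gradients, so
$$B\big((a_1,u_1),(a_2,u_2)\big)=\tfrac12\big(\operatorname{div}(a_1u_2+a_2u_1),\ \nabla(u_1\cdot u_2+\kappa a_1a_2)\big).\tag{5.13}$$
There is no contribution to $\iota=0$, and the derivative costs only $n$. For $\iota=\pm$, apply Lemma 5.2(a) with $g=1$ and exponents $(4,4,2)$. Use (5.6) and $y_j\lesssim m\tilde n_j/\tilde n_{\min}$. The contribution is
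$$\lessapprox D^2(n_1)_-^\sigma(n_2)_-^\sigma\,S\Lambda^{-\sigma/2}\,n\Big(\frac{\tilde n_1\tilde n_2}{\tilde n_{\min}}\Big)^{1/2}\sum_{m}m^{-2\eta}.$$
The sum over boxes is justified by $r\ge p/2$. Whichever frequency is smallest, $n(\tilde n_1\tilde n_2/\tilde n_{\min})^{1/2}\lessapprox n_-^{1/2}$. This gives (5.12) for these terms.

*(iii) An acoustic factor of frequency $n_1$ and a solenoidal factor, with $\iota=\pm$ and $n\ge n_1/8$.* Both frequencies are $\lesssim n$, so the derivative costs $n$. For the part $F_{n_1}^\pm$, use $L^{2d/(d-1)}\cdot L^{2d}\subset L^2$ and (5.9). This gives $\lessapprox D^2nS\Lambda^{-\sigma/2}$. For the part $W_{n_1}^\pm$, use $L^2\cdot L^\infty$, (5.4) and (5.5). The source is $\lesssim D^2nS\langle n\rangle^{-5}\lesssim D^2\langle n\rangle w_n^\pm$ in $L^\infty_t$ on boxes. Both bounds suffice.

*(iv) The same factors, with $\iota=0$ or $n\le n_1/16$.* Lemma 5.2(b) applies, with exponents $(p,p,(p/2)')$. By the dual form of (4.4), the test wave has a majorant of norm $\lessapprox w_n^\iota$ in $\ell^{(p/2)'}$. With $y=1+\lambda n_1$, estimate (5.7) gives the contribution
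$$\lessapprox D^2w_n^\iota(n_1)_-^\sigma\sum_{m\gtrsim y}m^{-1/2}y^{1/2-\sigma/2}\lesssim D^2w_n^\iota(n_1)_-^{\sigma/2}\lambda^{-\sigma/2}.$$

*(v) The viscous term.* By (5.4), (5.7) and (5.10), both $a$ and $\nabla^2u^*$ are $\lessapprox D\lambda^{1/2-\sigma/2}$ in $L^p_{t,x}$. Thus $\|\lambda^{-1}\zeta\mathcal Au^*\|_{L^1_tL^{p/2}}\lessapprox D^2\lambda^{-\sigma}$, and (4.4) applies.

*(vi) The pressure term $\nabla(\psi a)$.* It contributes only to $\iota=\pm$, and $|\psi a|\lesssim\lambda^{-1}\beta|a|^2$. By (5.6) and (5.10),
$$\|a\|^2_{\ell^pL^4_{t,x}}\lessapprox D^2S\Lambda^{-\sigma/2}\lambda^{1/2}.$$
With (5.11) this gives $\|P_n\nabla(\psi a)\|_{\ell^{p/2}L^1_tL^2}\lessapprox D^3nS\Lambda^{-\sigma/2}$.

The claim (5.12) is proved. To conclude, split the integral in (4.1) at $t_*$ and at the times $2^{-j}\tau>t_*$. Bound each piece at its right endpoint, by (5.12) or by Proposition 4.1 and (4.4). Then transfer these bounds to $\tau$-units by Lemma 4.1.

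For pieces ending before $\tau/2$, the damping gives $e^{-cn^2}$, which absorbs $\langle n\rangle^7$. For the other pieces the units are comparable. Since $\delta(2^{-j}\tau)\le2^{j\sigma/4}\delta(\tau)$, we obtain
$$\|W_n^\iota\|_{\mathcal X^\iota(J)}\lesssim\delta_*Z^2\delta(\tau)w_n^\iota\sum_{j\ge0}2^{-j\sigma/4}.\qquad∎$$

## 6 The estimates for medium and high frequencies

### 6.1 The proof of Proposition 4.3: the functional $Y$

**Lemma 6.1.** *There is a function $h\ge1$ on $J$, with $\|h\|_{L^2}\lesssim1$, having the following property. Let $I\subset J$ and $\lambda|I|\le\mathsf R\lesssim\lambda$. Let $u_1$ be a component of a translate of $\Pi_\pm U_{n_1}$, where $n_1\le n_*$. Let $u_2,u_3$ be waves of frequencies $\gtrsim1$. Assume that both are acoustic, or that both frequencies are at least $2^6n_1$. Then, with $\mathcal T$ as in Lemma 5.2,*
$$|\mathcal T|\lessapprox D(n_1)_-^{\sigma/2}\Lambda^{-\sigma/2}\Big(\int_Ih\Big)^{1/2}\sum_Q\sup_Q|g|\;u_2[Q]^*u_3[Q]^* .$$

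**Proof.** Divide $\sup_QA$ by its bound in (5.8), square it, and take the Hardy–Littlewood maximal function in time. The result is bounded in $L^2$. Average it over the waves in Lemma 5.3. Sum over both signs and over $n_1$ and $\theta$, with weights $(n_1)_-^\sigma\langle n_1\rangle^{-1}y^{-\eta}$, and add $1$. This defines $h$.

For $f\ge0$, the integral $\int\rho_I^2f$ is bounded by a constant times the integral over $I$ of the maximal function of $f$. So, after averaging,
$$\|\rho_I\sup_QA\|_{L^2_t}\lessapprox D(n_1)_-^{\sigma/2}\Lambda^{-\sigma/2}y^{(1-\eta)/2}\Big(\int_Ih\Big)^{1/2}.$$
Apply Lemma 5.2 with exponents $(\infty,2,2)$. Use case (a) if $u_2,u_3$ are acoustic, and case (b) otherwise. In both cases $y\lessapprox m$, so the sum over $m$ converges. ∎

Fix $1\le n\le n_\varepsilon$. Let $q=\sum_{n'\le n_*}(\Pi_++\Pi_-)U_{n'}$, so that $\sum_{n'}\|P_{n'}(U-q)\|_\infty\lesssim D$. Write $q=q^\flat+q^\sharp$, where $q^\flat=(a^\flat,u^\flat)$ contains the blocks $n'\le2^{-10}n$.

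*The terms estimated without oscillation.* For $1\lesssim n'\lesssim\lambda$, the definitions of $Y$ and $H$, (4.5) and Lemma 8.3 give
$$|U_{n'}|_{n'}+|\zeta_{n'}|_{n'}+\lambda\beta^{-1}|\psi_{n'}|_{n'}\lesssim Dn'^{-k}.$$
Each product in $P_n\mathcal N$ has a factor of frequency $\gtrsim n$. Measure it in $|\cdot|_n$, and measure the other factor in $L^\infty$. In $B(2q^\sharp+U-q,\,U-q)$, the factor in $L^\infty$ can always be taken from $U-q$. Use (R1) for frequencies $\gg\lambda$. We obtain
$$P_n\mathcal N=-2P_nB(q^\flat,U)-P_nB(q^\sharp,q^\sharp)+G_n,\tag{6.1}$$
where
$$|G_n|_n\lesssim Dn^{-k}\gamma_n,\qquad|P_n\mathcal N|_n\lesssim Dn^{-k}(n\beta+\gamma_n),\qquad\gamma_n=Dn^2+n\beta^2/\lambda .$$
By (5.11), $\int_I\gamma_n\lesssim D$ whenever $|I|\le n^{-2}$.

If $n>n_\varepsilon/8$, then $n\beta\lesssim Dn^2$. In that case we put all of $P_n\mathcal N$ into $G_n$ and take $q^\flat=q^\sharp=0$. Otherwise only the medium blocks of $U$ between $n/8$ and $8n$ occur in $P_nB(q^\flat,U)$.

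*Variation on short intervals.* Call $I\subset J$ *$n$-admissible* if $\int_Ih\le n^{-2}$. Such an interval has length at most $n^{-2}$. By the Cauchy–Schwarz inequality, every interval of length $n^{-2}$ is a union of $O(n)$ admissible intervals. Using boxes at scale $R_n$, put
$$[U_n]_I=|Q|^{1/p-1/2}\sum_\iota\big\|(\Pi_\iota U_n)[Q]\big\|_{\ell^p},\qquad\Theta=\max_{1\le n\le n_\varepsilon}\ \sup_{I\ n\text{-admissible}}n^k[U_n]_I .$$
The number $\Theta$ is finite. For $1\lesssim n'\le1$, the bounds (4.2), (4.3), (5.4) and (5.5) give $[U_{n'}]_I\lesssim D$. For $n'\ge n$, an $n$-admissible interval is a union of $O((n'/n)^2)$ intervals that are $n'$-admissible.

Integrate the equation for the profile of $\Pi_\iota U_n$ over an admissible interval. Treat the damping as a source. The initial value, the damping and $G_n$ contribute $O(Dn^{-k})$.

Estimate the other two terms of (6.1) by duality and Lemma 6.1. In the first, the derivative costs $O(n)$, which is compensated by $(\int_Ih)^{1/2}\le1/n$. In the second, all frequencies are $\lesssim n_*$, so powers of their ratios are $\lessapprox1$. This term vanishes for $\iota=0$, by (5.13). Therefore $\Theta\lesssim D+D(D+\Theta)$. Since $D$ is small,
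$$[U_n]_I\lesssim Dn^{-k}\qquad\text{on }n\text{-admissible intervals.}\tag{6.2}$$

*The local energy.* For a small $c_1>0$, define the functions of $(t,x)$
$$e=\chi_n*\big(|U_n|^2+2c_1\lambda^{-1}u_n\cdot\nabla a_n\big),\qquad\tilde e=e+(\kappa-1)\lambda^{-1}\chi_n*(a^\flat a_n^2).$$
Since $nR_n\ge1$, Bernstein's inequalities hold with the weight $\chi_n$. Thus $e\approx\chi_n*|U_n|^2$ and $\tilde e=(1+O(D))e$.

In $\partial_te$, the linear terms give the dissipation $-cn^2e$. Viscosity controls $u_n$, and the cross term supplies $-2c_1\chi_n*|\nabla a_n|^2$. The terms containing $\nabla\chi_n$ are $O(\lambda R_n^{-1}e)=O(n^2e/K)$. We fix $K$ so that they are absorbed.

Next,
$$2P_nB(q^\flat,U)=\big(u^\flat\cdot\nabla a_n+a^\flat\operatorname{div}u_n,\ u^\flat\cdot\nabla u_n+\kappa a^\flat\nabla a_n\big)+\mathcal C_n .$$
By the usual integral formula for commutators, $\mathcal C_n$ is a superposition, of bounded total mass, of products of translates of $\nabla q^\flat$ and of blocks $U_{n'}$ with $n/8\le n'\le8n$.

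The correction in $\tilde e$ contributes $-2(\kappa-1)\chi_n*(a^\flat a_n\operatorname{div}u_n)$ to $\partial_t\tilde e$. Adding it to the terms just displayed gives
$$-\chi_n*\big(u^\flat\cdot\nabla|U_n|^2+2\kappa a^\flat\operatorname{div}(a_nu_n)\big),$$
and we integrate this expression by parts. We also use $\partial_ta^\flat=-\lambda\operatorname{div}u^\flat+O(n\beta^2)$. The result is
$$\partial_t\tilde e+cn^2\tilde e\le\mathcal T_n+\mathcal R_n,\qquad\|\mathcal R_n\|_{p/2}\lesssim(Dn^{-k})^2\gamma_n .\tag{6.3}$$
Here $\mathcal T_n$ consists of the convolutions with $\chi_n$ of the following terms:

- products of $\nabla q^\flat$ with two blocks of frequency comparable to $n$, including the term $U_n\cdot\mathcal C_n$;
- the product of $(\Pi_++\Pi_-)U_n$ with $P_nB(q^\sharp,q^\sharp)$.

The remainder $\mathcal R_n$ contains the terms with $G_n$, the nonlinear terms with $\nabla\chi_n$, and the nonlinear terms coming from the two corrections of order $1/\lambda$. Its bound follows from (6.1) and $\beta\lesssim D\lambda$. It also contains the pairing of $\Pi_0U_n$ with $P_nB(q^\sharp,q^\sharp)$. By (5.13), an integration by parts turns that pairing into a term with $\nabla\chi_n$.

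On an admissible interval $I$, apply Lemma 6.1 with $g=\chi_n(x-\cdot)$, and use (6.2). No derivative of size $n$ remains in the terms with $q^\flat$, and $n\lessapprox1$ in the term with $q^\sharp$. Hence
$$\Big\|\int_Ie^{cn^2(t-1)}\mathcal T_n\,dt\Big\|_{p/2}\lesssim\frac Dn\,(Dn^{-k})^2\qquad\text{for }I\subset[1,1+n^{-2}].$$
Summing over $O(n)$ admissible intervals, we get, for $t\in J$ with $t\le1+n^{-2}$,
$$\|e(t)\|_{p/2}\le(1+CD)e^{-cn^2(t-1)}\|e(1)\|_{p/2}+CD^3n^{-2k}.\tag{6.4}$$

In the original units, $e$ does not depend on the choice of $\tau$. For fixed $N$, iterate (6.4) in steps of length $N^{-2}$. Start at $\tau=N^{-2}$, where (4.6) applies. Each full step contracts by a fixed factor, while the weight in $Y$ varies only polynomially in time. Therefore $Y^2\lesssim(1+X)^2+\delta_*Z^3$. ∎

### 6.2 The functional $H$ and the proof of Proposition 4.1

We now use $\varepsilon^2$-units, in which the Mach number is $1$ and $n_\varepsilon\approx1$. Put
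$$\mathsf a_n=n^{d/p}\|a_n\|_p,\qquad\mathsf u_n=n^{d/p-1}\|u_n\|_p,\qquad\tilde{\mathsf a}_n=n^{d/p}\|(a,\zeta,\psi)_n\|_p .$$
Then $E_n=\mathsf a_n+n^2\mathsf u_n$, and we set $\tilde E_n=\tilde{\mathsf a}_n+n^2\mathsf u_n$. For $n>n_\varepsilon$ define
$$\mathsf r_n=n^{d/p-1}\|P_n\mathcal N\|_p+n^{d/p}\|P_n\operatorname{div}(au)-u\cdot\nabla a_n\|_p+\|\nabla u\|_\infty\mathsf a_n .$$
Bony's decomposition and the commutator estimate [1] give
$$\mathsf r_n\lesssim\sum_{n'\gtrsim n}(n/n')^{2\sigma}\big(\mathsf l\,\tilde E_{n'}+\|\nabla u\|_\infty\tilde{\mathsf a}_{n'}\big),\qquad\mathsf l=\sum_{n'\le n_\varepsilon}\|U_{n'}\|_\infty+\sum_{n'\gtrsim1}(\tilde{\mathsf a}_{n'}+\mathsf u_{n'}).\tag{6.5}$$
In the paraproducts, the low factor is taken in $L^\infty$. The remainders in $u\cdot\nabla u$ and $\zeta\mathcal Au$ are taken in $L^{p/2}$, which gives the power $2d/p-1=2\sigma$. For the second term of $\mathsf r_n$, split $u$ into frequencies $\ll n$ and $\gtrsim n$, and use the commutator estimate on the first part.

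The effective velocity $z=u+\nu^{-1}\nabla(-\Delta)^{-1}a$ satisfies, with $\mathcal N=(\mathcal N^a,\mathcal N^u)$,
$$\partial_ta+\nu^{-1}a+\operatorname{div}(au)=-\operatorname{div}z,\qquad\partial_tz-\mathcal Az=\nu^{-1}\mathbb Qu+\mathcal N^u+\nu^{-1}\nabla(-\Delta)^{-1}\mathcal N^a .$$
Let $\mathsf z_n=n^{d/p-1}\|z_n\|_p$. The $L^p$ transport estimate damps $\mathsf a_n$ at rate $1/\nu$, with source $O(n^2\mathsf z_n+\mathsf r_n)$. The heat estimate damps $\mathsf z_n$ at rate $cn^2$, with source $O(\mathsf u_n+\mathsf r_n)$. Since $|\mathsf u_n-\mathsf z_n|\lesssim n^{-2}\mathsf a_n$, the coupling is absorbed when $n$ exceeds a large constant. For the remaining $n>n_\varepsilon$, the group $e^{-t\mathcal M}$ decays exponentially on $L^p$. Thus
$$\sup_t(\mathsf a_n+\mathsf u_n)+\int_0^TE_n\lesssim(\mathsf a_n+\mathsf u_n)(0)+\int_0^T\mathsf r_n,\tag{6.6}$$
$$\sup_{t\ge t_*}\varpi E_n\lesssim(\varpi E_n)(t_*)+\sup_{t\ge t_*}\varpi\,\mathsf r_n .\tag{6.7}$$
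Here $\varpi$ is the time weight in the definition of $H$, which has polynomial growth.

*The estimate of $H$.* By (5.10), the medium blocks satisfy $\varpi E_n\lesssim Zn^{d/p-1-k}$ in the present units. Together with Lemma 8.3, this gives $\sum_{n\gtrsim1}\sup_t\varpi\tilde E_n\lesssim Z$. By (5.10) and (5.11), we also have $\mathsf l+\|\nabla u\|_\infty\lesssim\delta_*Z$. Summing (6.7) and using (6.5) and the choice of $t_*$, we obtain $H\lesssim1+\delta_*Z^2$. This completes the proof of Proposition 4.3. ∎

*Proof of Proposition 4.1.* On $[0,T]$, with $T\le2$, let
$$\mathcal E=\sum_{n\le n_\varepsilon}\sup_t\|U_n\|_p+\sum_{n>n_\varepsilon}\Big(\sup_t(\mathsf a_n+\mathsf u_n)+\int_0^TE_n\Big).$$
While $\mathcal E$ is small, Lemma 8.3 gives
$$\sup_t\mathsf l+\int_0^T\|\nabla u\|_\infty+\sum_{n\gtrsim1}\Big(\sup_t\tilde{\mathsf a}_n+\int_0^T\tilde E_n\Big)\lesssim\mathcal E .$$
By (6.5) and (6.6), the second sum in $\mathcal E$ is $\lesssim\delta(\varepsilon^2)+\mathcal E^2$.

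For medium $n$ we have $\|P_n\mathcal N\|_{L^1_TL^{p/2}}\lesssim\mathcal E^2$. Indeed, a product of two blocks of comparable frequency $n'\gg1$ carries the summable factor $n'^{-2\sigma}$, and the other products are bounded by Hölder's inequality.

For $t\le2$ the linear propagators on medium blocks have kernels bounded in $L^1$. Hence $\|W_n^\iota\|_{p/2}\lesssim\mathcal E^2$. By (4.4), the first sum in $\mathcal E$ is
$$\lesssim\sum_{n\le n_\varepsilon}\big(n^{1-d/p}c_N+n^{d/p}\mathcal E^2\big)\lesssim\delta(\varepsilon^2)+\mathcal E^2 .$$
Continuity in $T$ gives $\mathcal E\lesssim\delta(\varepsilon^2)$. Lemma 8.2 then continues the solution up to $T=2$. ∎

## 7 The proof of Theorem 2.2

**The case $p>2d$.** Let $N\to\infty$ through admissible frequencies in the first variable. Take
$$\varepsilon=1/N,\qquad a_0^\varepsilon=N^{1/2}\cos(Nx_1),\qquad u_0^\varepsilon=N^{1/2}\cos(Nx_1)\,e_2 .$$
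The left side of (2.1) is $O(N^{d/p-1/2})$, which tends to zero. The mean of $\varrho u=u+\varepsilon au$ is conserved and equals $e_2/2$. But (2.2), with $v=0$ and $V=0$, would force $U^\varepsilon\to0$ in $L^2_{t,x}$ on bounded time intervals. This is a contradiction.

**The case $d\ge4$.** By embedding we may assume $p<d+3$. The hypothesis on $p$ says that $\gamma=(d-1)(1/2-1/p)>1$.

Consider the compressible Euler system on $\mathbb R^d$ with Mach number $1$. Prescribe at time $0$ zero velocity and density $1+b_0$. Here $b_0\in C_c^\infty$ is small, nonzero and of mean zero. The velocity potential solves a quasilinear wave equation. Since $d\ge4$, Klainerman's theorem [13] gives a global smooth solution $\mathsf E=(\varrho_E-1,u_E)$. It is compactly supported at each time and, for a fixed large $j$,
$$\|\mathsf E(t)\|_{H^j}+\langle t\rangle^{(d-1)/2}\|\mathsf E(t)\|_{W^{j,\infty}}\lesssim1 .\tag{7.1}$$

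The pair $(\varrho_E-1,\varrho_Eu_E)$ solves the linear acoustic system with a source $\operatorname{div}O(|\mathsf E|^2)$. By Sobolev embedding and (7.1), this source has $\dot H^{-3/2}$ norm $O(\langle t\rangle^{-(d-1)^2/(2d)})$, which is integrable. The product $(\varrho_E-1)u_E$ is bounded in $L^1\cap L^2\subset\dot H^{-3/2}$. So $\mathsf E$ is bounded in $\dot H^{-3/2}$.

Interpolating with (7.1), a homogeneous dyadic block of frequency $n\le1$ has $L^p$ norm $O(n^{3/p}\langle t\rangle^{-\gamma})$. Since $p<d+3$, this gives
$$\|\mathsf E(-R)\|_{\dot B^{d/p-1}_{p,1}\cap\dot B^{d/p}_{p,1}}\lesssim R^{-\gamma},\qquad R\ge1 .$$

Let $R\to\infty$ and $\lambda=R^{(1+\gamma)/2}$. Choose a dyadic $N\gg R$, put $\varepsilon=1/(\lambda N)$, and let $U_0^\varepsilon$ be the periodization of $\varepsilon^{-1}\mathsf E(-R,Nx)$. For fixed $R$, the rescaled periodic norms tend to the homogeneous ones as $N\to\infty$. So, for $N$ large enough, the left side of (2.1) is $O(\lambda R^{-\gamma})$, which tends to zero.

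Suppose that the solutions exist up to a fixed time and that $\|\varrho-1\|_\infty\to0$. In the variables $Nx$ and $s=Nt/\varepsilon-R$, the pair $(\varrho,\varepsilon u)$ solves (1.1) with Mach number $1$ and viscosities $\mu/\lambda$, $\nu/\lambda$. It coincides with the Euler solution at $s=-R$. The relative energy
$$\mathcal E\approx\|\varrho-\varrho_E\|_2^2+\|\varepsilon u-u_E\|_2^2$$
satisfies the classical inequality
$$\mathcal E'\lesssim\|\nabla u_E\|_\infty\mathcal E+\lambda^{-1}\|\nabla u_E\|_2^2,$$
with a constant independent of the size of the torus. By (7.1), $\mathcal E(0)\lesssim R/\lambda\to0$. Thus $\varrho-1-b_0\to0$ in $L^2$ at $s=0$, which corresponds to $t=R\varepsilon/N\to0$. This contradicts $\|\varrho-1\|_\infty\to0$. ∎

## 8 Appendix

**Lemma 8.1** (local smoothing; [9] for $d=2$, [19] for $d=3$). *Let $s=2d/(d-1)$ and $\eta>0$. Then*
$$\|e^{\pm it|\nabla|}f\|_{L^s([1,2]\times\mathbb R^d)}\lesssim\|f\|_{W^{\eta,s}(\mathbb R^d)} .$$

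By scaling and a dyadic decomposition in time, a function $f$ of frequency $n$ satisfies
$$\|e^{\pm i\lambda t|\nabla|}f\|_{L^s([-1,1]\times\mathbb R^d)}\lesssim(1+\lambda n)^\eta\|f\|_s .$$
The same bound holds on every torus, with a uniform constant. To see this, apply it to a periodic function multiplied by a cutoff whose scale tends to infinity.

**Lemma 8.2.** (a) ([6], Theorem 2.) *Let $1<p<2d$, $(a_0,u_0)\in B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$ and $\inf(1+\varepsilon a_0)>0$. Then (1.2) has a unique local solution in $\widetilde C_TB^{d/p}_{p,1}\times\mathbb F^p_T$ with density bounded away from zero.*

(b) ([4], Theorem 8.2, as used in [15].) *Let $T\le\infty$, and let $v\in\mathbb F_T^2$ solve (1.3). For acoustic data in $B^{d/2-1}_{2,1}$, system (1.4) has a solution in $\widetilde C_TB^{d/2-1}_{2,1}\cap L^1_TB^{d/2+1}_{2,1}$.*

Part (a) is stated in [6] on $\mathbb R^d$. Its proof uses Lagrangian coordinates and dyadic estimates, and applies equally to the torus.

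**Lemma 8.3** (Meyer's composition estimate; see [1]). *Let $\Phi$ be smooth with $\Phi(0)=0$, and let $\alpha=\sum_n\|b_n\|_\infty\le1/2$. For every $j$, and for $\|\cdot\|$ equal to $\|\cdot\|_p$ or to one of the norms $|\cdot|_{n''}$,*
$$\|P_n\Phi(b)\|\lesssim\sum_{n'}\min\big(1,(n'/n)^j\big)\|b_{n'}\| .$$
*If $\Phi'(0)=0$, the right side may be multiplied by $\alpha$.*

**Proof.** Write $\Phi(b)=\sum m_{n'}b_{n'}$, where $m_{n'}=\int_0^1\Phi'(b_{<n'}+zb_{n'})\,dz$. Then $\|\nabla^jm_{n'}\|_\infty\lesssim n'^j$, with an extra factor $\alpha$ if $\Phi'(0)=0$. For $n'<n$, differentiate the product $j$ times. The norms in question are translation invariant and monotone in $|f|$, so the estimate follows. ∎

**Lemma 8.4.** *For $d\le p<2d$, the equations in (1.3)–(1.4) have at most one solution in $\mathbb F^p_T\times\mathbb G^p_T$ with given initial data.*

**Proof.** Uniqueness of $v$ is classical [1]. Let $s=d/p-1>-1/2$. Since $|s|<d/p$, the elements of $B^{d/p}_{p,1}$ are multipliers of $H^s$.

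The group $\mathcal L$ is unitary on Sobolev spaces, and $\operatorname{div}v=0$. Hence, for acoustic $V'$,
$$|\langle\mathcal Q((0,v),V'),V'\rangle_{H^s}|\lesssim\|v\|_{B^{d/p}_{p,1}}\|V'\|_{H^s}\|V'\|_{H^{s+1}}+\|\nabla v\|_{B^{d/p}_{p,1}}\|V'\|_{H^s}^2 .$$

For two acoustic arguments, $\mathcal Q$ has the divergence form (5.13) and couples only collinear frequencies. On each lattice line, use the one-dimensional product law $H^{s+1}\cdot H^s\subset H^s$, which holds for $s>-1/2$. Its constant is uniform because the spacing on each line is at least $2$. Summing over the lines gives
$$\|\mathcal Q(V,V')\|_{H^{s-1}}\lesssim\|V\|_{H^{s+1}}\|V'\|_{H^s}.$$
An $H^s$ energy estimate for the difference of two solutions, followed by Gronwall's lemma, completes the proof. ∎
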